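# Minimal sets of group actions on Suslinian continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Ye proved that a minimal set of an amenable group acting on a dendrite is finite or an equicontinuous Cantor set. We treat all Suslinian continua. For any acting group, an infinite minimal set with an invariant probability measure is an extension, with only countably many nontrivial fibres, of an isometric action on a Cantor set or on finitely many circles. On a hereditarily locally connected continuum the conclusion of Shi and Ye holds unchanged, unless the whole action has a monotone factor that is a minimal isometric circle action. Every invariant measure on a Suslinian continuum has discrete spectrum.

## 1. Introduction

Throughout, $(X,d)$ is a nondegenerate metric continuum and $G$ is an arbitrary group acting on it by homeomorphisms. Measures are Borel probability measures. A continuous map is *monotone* if its fibres are connected. The continuum $X$ is

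- *regular* (resp. *rational*) if it has a basis of open sets with finite (resp. countable) boundaries;
- *hereditarily locally connected* (HLC) if every subcontinuum is locally connected;
- *Suslinian* if every family of pairwise disjoint nondegenerate subcontinua is countable, and *finitely Suslinian* if every such family is null.

A family is *null* if for each $\varepsilon>0$ only finitely many members have diameter at least $\varepsilon$. The following inclusions are strict:
$$\text{dendrites}\subset\text{regular}\subset\text{finitely Suslinian}\subset\text{HLC}\subset\text{rational}\subset\text{Suslinian}.$$

### Previous results

Shi and Ye [SY] proved that minimal sets of countable amenable groups on dendrites are finite or equicontinuous Cantor sets. El Abdalaoui and Naghmouchi [AN] obtained equicontinuity for actions with a finite orbit on local dendrites.

The strongest result for groups that I know is due to Shi, Wang and Yu [SWY, Theorem B]. For a countable group acting on a **regular** continuum, a minimal set with an invariant measure is finite, an equicontinuous Cantor set, an isometric circle, or such a circle *split* over a countable invariant set. Splitting replaces each point of that set by two points adjacent in the circular order.

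Beyond regular continua, the results I know concern a single homeomorphism. Daghar [D1] showed that on an HLC continuum all infinite minimal sets are adding machines if there is a periodic point, and that otherwise the minimal set is unique. He also showed that the circle is the only finitely Suslinian continuum with a minimal homeomorphism [D2]. Lipham [L] proved that homeomorphisms of Suslinian continua have zero entropy and are not weakly mixing.

### New results

**Theorem A.** *Let $X$ be Suslinian, let $K$ be an infinite minimal set carrying an invariant measure, and let $\pi:K\to Y$ be its maximal equicontinuous factor.*

1. *The map $\pi$ extends to an equivariant monotone map $M\to Y$ on some closed invariant set $M\supset K$.*
2. *All but countably many fibres of $\pi$ are single points. In particular, $K$ is almost automorphic and uniquely ergodic.*
3. *$Y$ is a Cantor set or a finite disjoint union of circles.*

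This applies to every infinite minimal set of an amenable group. To my knowledge it is new even for one homeomorphism of a rational continuum.

**Theorem B.** *Let $X$ be HLC.*

1. *If $K$ is an infinite minimal set carrying an invariant measure, exactly one of the following holds.*
   - *(a) $K$ is an equicontinuous Cantor set.*
   - *(b) There is an equivariant monotone map of $X$ onto a circle on which $G$ acts minimally by isometries. The set $K$ is the only minimal set, and is conjugate to this circle split over a countable, possibly empty, invariant set.*
2. *Suppose that $G$ is amenable, or merely that every minimal set carries an invariant measure. Then either (b) holds, or $G$ has a finite orbit and every minimal set is finite or an equicontinuous Cantor set.*

A dendrite has no monotone map onto a circle, so Theorem B contains the theorem of [SY]. It also extends the classification of [SWY] quoted above from regular to HLC continua. That paper has further results about minimal sets without invariant measures, which are not extended here.

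**Corollary C.** *A minimal measure-preserving action on a Suslinian continuum $X$ is a monotone extension of an isometric circle action. If $X$ is also locally connected, it is conjugate to that circle action.*

**Theorem D.** *Every invariant measure $\mu$ on a Suslinian continuum has discrete spectrum: every $G$-orbit in $L^2(\mu)$ is precompact.*

For $G=\mathbb Z$, Theorem D and the variational principle recover Lipham's zero entropy theorem. Section 7 shows that Theorem B fails for Suslinian continua, even uniquely arcwise connected ones.

The proof in [SWY] uses tameness and a uniform bound on the number of disjoint large subcontinua. For curves, that bound characterizes regularity. We replace it by a local bound, obtained from a transfinite derivative on the space of pointed subcontinua.

## 2. Hairs and their derivatives

In Sections 2–6, $X$ is Suslinian.

A *hair* is a pair $p=(x,A)$, where $A$ is a subcontinuum and $x\in A$. Its *root* is $x$ and its *size* is $|p|=\operatorname{diam}A$. With the Hausdorff metric in the second coordinate, hairs form a compact metric $G$-space $\mathfrak X$. Let $\mathfrak X_+$ be the open subspace of hairs of positive size.

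Hairs *meet*, or are *disjoint*, if their continua do or are. A family is *linked* if any two members meet. Disjointness is an open condition, so the closure of a linked family is linked. The first lemma is a standard argument, found in [L, Lemma 4].

**Lemma 1.** *(a) Every nonempty closed subset of $\mathfrak X_+$ has a nonempty relatively open linked subset. (b) $\mathfrak X_+$ is a countable union of compact linked sets.*

*Proof.* (a) Otherwise every nonempty relatively open set contains two compact sets with nonempty relative interior, such that each hair in one is disjoint from each hair in the other. Iterating along a binary tree gives uncountably many disjoint nondegenerate continua.

(b) By the Lindelöf property there is a largest open set that is a countable union of linked sets. By (a) its complement is empty. Intersect these linked sets with the compact sets $\{|p|\ge1/n\}$ and take closures. ∎

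A *system* is an invariant set $\mathcal P$, closed in $\mathfrak X_+$, with the following *shrinking property*: if $(x,A)\in\mathcal P$ and $0<t<\operatorname{diam}A$, then $(x,B)\in\mathcal P$ for some $B\subset A$ of diameter $t$. The existence of order arcs shows that $\mathfrak X_+$ is a system.

Let $\mathcal P'$ consist of those $p\in\mathcal P$ for which every neighbourhood contains arbitrarily large finite families of pairwise disjoint members of $\mathcal P$. Taking a finite cover gives:

$(*)$ Every compact subset of $\mathcal P\setminus\mathcal P'$ has a neighbourhood in $\mathcal P$ in which pairwise disjoint families have bounded cardinality.

Put $\mathcal P^0=\mathcal P$ and $\mathcal P^{\alpha+1}=(\mathcal P^\alpha)'$, and take intersections at limit ordinals. These operations preserve inclusions between systems.

**Lemma 2.** *If $\mathcal P$ is a system, so is every $\mathcal P^\alpha$. Moreover $\mathcal P^\alpha=\emptyset$ for some countable $\alpha$.*

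*Proof.* Closedness and invariance are clear. The shrinking property passes to limit ordinals by compactness.

For the successor step, let $p=(x,A)\in\mathcal P'$ and $0<t<|p|$. For large $n$, take $n$ disjoint members of $\mathcal P$ within $1/n$ of $p$, and shrink each to size $t$. By compactness, for large $n$ the resulting disjoint hairs all lie in any prescribed neighbourhood of the compact set
$$\{(x,B)\in\mathcal P: B\subset A,\ \operatorname{diam}B=t\}.$$
By $(*)$ this set meets $\mathcal P'$, as required.

By second countability the sequence $\mathcal P^\alpha$ stabilizes at a countable ordinal. By Lemma 1(a), a nonempty system differs from its derivative. ∎

Let $R(\alpha,t)$ be the compact set of roots of hairs in $\mathcal P^\alpha$ of size at least $t>0$. Given a countable ordinal $\beta\ge1$, fix ordinals
$$\gamma_1\le\gamma_2\le\cdots<\beta\quad\text{with}\quad\sup_k(\gamma_k+1)=\beta .$$

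**Lemma 3.** *If $Q\subset X$ is compact and disjoint from $R(\beta,\varepsilon)$, there are $k,N$ such that $\mathcal P^{\gamma_k}$ contains no $N$ pairwise disjoint hairs of size at least $\varepsilon$ rooted in $Q$.*

*Proof.* The hairs of size at least $\varepsilon$ rooted in $Q$ form a compact set disjoint from $\mathcal P^\beta=\bigcap_k\mathcal P^{\gamma_k+1}$. This set therefore misses some $\mathcal P^{\gamma_k+1}$. Apply $(*)$ to $\mathcal P^{\gamma_k}$. ∎

## 3. Proof of Theorem D

Take $\mathcal P=\mathfrak X_+$. Let $\beta(x)\ge1$ be the least $\beta$ such that no hair of $\mathcal P^\beta$ is rooted at $x$. The level sets of $\beta(\cdot)$ form a countable invariant Borel partition. Atoms of $\mu$ have finite orbits, and vectors with precompact orbit form a closed subspace of $L^2(\mu)$. So we may assume that $\mu$ is nonatomic and $\beta(x)=\beta$ almost everywhere. It suffices to treat a $1$-Lipschitz function $f$ with $|f|\le1$.

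Fix $\varepsilon>0$. Since $\mu(R(\beta,\varepsilon))=0$, there is a compact $Q$ disjoint from $R(\beta,\varepsilon)$ with $\mu(Q)>1-\varepsilon$. Take $k,N$ from Lemma 3. Choose $\delta>0$ so that all closed $2\delta$-balls have measure less than $\varepsilon/N$.

Almost every point is the root of a hair in $\mathcal P^{\gamma_k}$ of size at most $\delta$. By Lemma 1(b) there are disjoint Borel sets $E_1,\dots,E_m$ of total measure greater than $1-\varepsilon$, and such hairs $p_x$ rooted at the points $x\in\bigcup E_i$, with each family $\{p_x:x\in E_i\}$ linked.

Let $g\in G$, and consider those $x\in\bigcup E_i$ with $gx\in Q$ and $|gp_x|\ge\varepsilon$. A maximal disjoint family among their hairs has fewer than $N$ members. These points are therefore covered by $N$ closed $2\delta$-balls.

Hence, outside a Borel set of measure less than $3\varepsilon$, we have $x\in\bigcup E_i$ and $|gp_x|<\varepsilon$. On the remaining part of each $E_i$, linkedness shows that $f\circ g$ varies by at most $2\varepsilon$. So $f\circ g$ is within $L^2$-distance $2\varepsilon+2\sqrt{3\varepsilon}$ of the compact set $\{\sum c_i1_{E_i}:|c_i|\le1\}$. This set does not depend on $g$, so the orbit of $f$ is totally bounded. ∎

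## 4. Proof of Theorem A

Fix $K$ and $\pi:K\to Y$ as in Theorem A, and an invariant measure $\mu$ on $K$. By minimality $\mu$ has full support. Let $\rho$ be an invariant metric on $Y$. The closure $H$ of the image of $G$ in $\operatorname{Isom}(Y)$ is a compact group acting transitively on $Y$. For a hair $p$ rooted at $x\in K$, write $\pi(p)=\pi(x)$.

### 4.1. Small hairs

A system $\mathcal P$ is *admissible* if all its roots lie in $K$ and $R(0,t)=K$ for some $t>0$. For example, the system of all nondegenerate hairs rooted in $K$ is admissible. Other examples are needed in Section 5, so we fix an arbitrary admissible $\mathcal P$.

Its *rank* $\beta$ is the least ordinal such that $R(\beta,t)$ is nowhere dense in $K$ for every $t>0$. It is countable and at least $1$. With $\gamma_k$ as above, put
$$Z_\varepsilon=R(\beta,\varepsilon),\qquad \mathcal S_k=\{p\in\mathcal P^{\gamma_k}:|p|\le1/k\}.$$
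The families $\mathcal S_k$ decrease. A member of $G\mathcal S_k$ of size at most $1/k$ lies in $\mathcal S_k$. Hence, for fixed $g$ and $k$, we have $g\mathcal S_l\subset\mathcal S_k$ for all large $l$.

A *$k$-patch* is a nonempty open subset of $K$ whose points are all roots of members of a single linked subfamily of $\mathcal S_k$.

**Lemma 4.**

- *(a) Every point of $K$ is the root of a member of $\mathcal S_k$. Every nonempty open subset of $K$ contains a $k$-patch.*
- *(b) If $Q\subset K\setminus Z_\varepsilon$ is compact, there is $N$ such that, for all large $k$, $G\mathcal S_k$ contains no $N$ pairwise disjoint hairs of size at least $\varepsilon$ rooted in $Q$.*
- *(c) $\pi(Z_\varepsilon)$ is countable.*

*Proof.* (a) Since $\gamma_k<\beta$, some $R(\gamma_k,t)$ has interior in $K$. Finitely many of its translates cover $K$, so $K=R(\gamma_k,t')$ for some $t'>0$. Shrinking gives the first assertion. By Lemma 1(b), $K$ is then covered by the root sets of countably many compact linked subfamilies of $\mathcal S_k$. Apply Baire's theorem.

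(b) This follows from Lemma 3.

(c) Otherwise Lemma 1(b) gives two meeting hairs in $\mathcal P^\beta$ whose roots $x,x'$ satisfy $\pi(x)\ne\pi(x')$. Since $\rho$ is invariant, there is $c>0$ with $d(gx,gx')\ge2c$ for all $g$. For each $g$, one of the two translated hairs has size at least $c$. So the orbit closure of $(x,x')$ lies in $(Z_c\times K)\cup(K\times Z_c)$.

Let $L$ be a minimal subset of this orbit closure. One of the two closed sets has interior relative to $L$, so finitely many of its translates cover $L$. Both projections of $L$ equal $K$. Thus finitely many translates of the nowhere dense set $Z_c$ cover $K$, which is impossible. ∎

### 4.2. The use of the measure

The observation that opens the next proof is due to McMahon [M].

**Lemma 5.** *(a) If $\pi(x)=\pi(x')$ and $W\subset K$ is nonempty and open, then $(x,x')\in\overline{G(W\times W)}$. (b) $Y$ is infinite.*

*Proof.* Let $C\subset K\times K^m$ be closed and invariant, with sections $C_x\subset K^m$. If $x_n\to x$, closedness gives $\mu^m(C_{x_n}\setminus C_x)\to0$. So $x\mapsto\mu^m(C_x)$ is upper semicontinuous and invariant, hence constant. It follows that $x\mapsto1_{C_x}\in L^1(\mu^m)$ is continuous. This map is equivariant for an isometric action, so it factors through $\pi$:
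$$\pi(x)=\pi(x')\ \Longrightarrow\ \mu^m(C_x\triangle C_{x'})=0.\tag{1}$$

(a) Take $C=\overline{G(W\times W)}$ and $g$ with $x'\in gW$. Then $C_{x'}\supset gW$. By (1), the closed set $C_x$ contains almost all of $gW$, hence all of it. So $x'\in C_x$.

(b) Suppose $Y$ is finite, and let $K_0$ be an infinite fibre. It is clopen in $K$. Choose $\varepsilon>0$ and nonempty open sets $O,O'\subset K_0$ at distance at least $2\varepsilon$. Shrink them so that $Q=\overline O\cup\overline{O'}$ misses $Z_\varepsilon$. Take $N$ from Lemma 4(b). For a large $k$, choose $k$-patches $W_1,\dots,W_N\subset K_0$ at mutual distances greater than $2/k$.

Let $C=\overline{G(W_1^2\times\dots\times W_N^2)}\subset K^{2N}$. By (1), the restriction of $1_C$ to $K_0^{2N}$ is almost everywhere independent of each coordinate. It is therefore almost everywhere constant, and the constant is $1$. Since $C$ is closed, $C\supset K_0^{2N}$.

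So there is $g$ such that every $gW_i$ meets both $O$ and $O'$. For each $i$, the translated linked family of $W_i$ contains meeting hairs rooted in $O$ and in $O'$. One of them has size at least $\varepsilon$. These $N$ hairs are pairwise disjoint, contradicting Lemma 4(b). ∎

Thus $Y$ has no isolated points, and its closed countable subsets are nowhere dense. Orbit maps $H\to Y$ are open. Hence, for $y\in Y$ and closed countable $E\subset Y$,
$$\{s\in H:sy\in E\}\ \text{ and }\ \{s\in H:s^{-1}y\in E\}\ \text{ are closed and nowhere dense.}\tag{2}$$

### 4.3. Limits of translates of small hairs

Fix a nonprincipal ultrafilter on $\mathbb N$. "For most $n$" means for a set of $n$ belonging to it.

**Lemma 6.** *For every sequence $(f_n)$ in $G$ and every $\varepsilon>0$ there is a closed countable set $E\subset Y$ with the following property. For each $y\notin E$ there are an open set $W\ni y$ and an integer $l$ such that, for most $n$,*
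$$|f_nq|<\varepsilon\quad\text{for all }q\in\mathcal S_l\text{ with }\pi(q)\in W.$$

*Proof.* Let $E$ be the closed set of points where the property fails. Let $h\in H$ be the limit of $f_n$ along the ultrafilter. Let $B\subset Y$ be a closed ball missing $\pi(Z_\varepsilon)$, and take $N$ from Lemma 4(b) for $Q=\pi^{-1}(B)$.

Suppose $E$ contains distinct points $y_1,\dots,y_N$ with $hy_i\in\operatorname{int}B$. Choose open sets $W_i\ni y_i$ with disjoint closures and $h\overline{W_i}\subset\operatorname{int}B$. Take $l$ so large that Lemma 4(b) applies, and that members of $\mathcal S_l$ rooted over different $W_i$ are disjoint. For most $n$, we have $f_nW_i\subset B$ for all $i$, and there are $q_i\in\mathcal S_l$ with $\pi(q_i)\in W_i$ and $|f_nq_i|\ge\varepsilon$. The hairs $f_nq_i$ contradict Lemma 4(b).

So $hE\cap\operatorname{int}B$ is finite. Countably many such interiors cover $Y\setminus\pi(Z_\varepsilon)$, and $\pi(Z_\varepsilon)$ is countable. ∎

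Taking closures in $\mathfrak X$, define the compact invariant set
$$\mathcal V=\bigcap_k\overline{G\mathcal S_k}.$$
Its hairs are rooted in $K$, and it contains $(x,\{x\})$ for every $x\in K$. The next lemma is the main step.

**Lemma 7.** *For every $p\in\mathcal V$ we have $\inf_{g\in G}|gp|=0$.*

*Proof.* Suppose $|gp|>c>0$ for all $g$. Put $y=\pi(p)$, and choose $p_n\to p$ and $f_n\in G$ with $f_np_n\in\mathcal S_n$. Choose a nonempty open $O\subset Y$ whose closure misses $\pi(Z_c)$. Let
$$\Omega=\{q: q\text{ is rooted in }\pi^{-1}(O),\ |q|>c\}.$$
This set is open among hairs rooted in $K$. We prove the following for every $j$, which contradicts Lemma 4(b).

> $P(j)$: for every $k$ there are pairwise disjoint $b_1,\dots,b_j\in\mathcal S_k$ and an element of $G$ mapping all of them into $\Omega$.

$P(0)$ is trivial. Assume $P(j)$. For each $m$ take disjoint $b_{1,m},\dots,b_{j,m}\in\mathcal S_m$ and $a_m\in G$ mapping them into $\Omega$. Passing to a subsequence, assume $a_m\to a$ in $H$ and $\pi(b_{i,m})\to y_i$. By transitivity and (2), there are a nonempty open $\Theta\subset H$ and $r>0$ such that
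$$asy\in O\quad\text{and}\quad\rho(sy,y_i)>r\qquad(s\in\Theta,\ i\le j).$$

Given $k$, make the following choices in order.

1. Choose $0<\varepsilon\le1/k$ such that $\rho(\pi x,\pi x')>r$ implies $d(x,x')>2\varepsilon$. Let $E$ be given by Lemma 6 for $(f_n)$ and $\varepsilon$.

2. By (2), choose $s\in G$ with image in $\Theta$ and with $s^{-1}y_i\notin E$ for all $i$. Lemma 6 gives open sets $W_i\ni s^{-1}y_i$ and a common $l$.

3. Choose $m\ge k$ so large that $a_msy\in O$ and, for all $i$,
$$s^{-1}b_{i,m}\in\mathcal S_l,\qquad\pi(s^{-1}b_{i,m})\in W_i,\qquad\rho(sy,\pi(b_{i,m}))>r.$$
Since $|a_msp|>c$, we have $a_msp\in\Omega$.

4. Choose $n>1/\varepsilon$ such that $a_msp_n\in\Omega$ and, for all $i$,
$$|f_ns^{-1}b_{i,m}|<\varepsilon,\qquad\rho(s\pi(p_n),\pi(b_{i,m}))>r.$$
Each of these conditions holds for most $n$.

Put $b_i=f_ns^{-1}b_{i,m}$ for $i\le j$, and $b_{j+1}=f_np_n$. These hairs have size less than $\varepsilon$ and lie in $\mathcal S_k$. The first $j$ are pairwise disjoint. For $i\le j$, invariance of $\rho$ gives $\rho(\pi(b_i),\pi(b_{j+1}))>r$. So the roots of $b_i$ and $b_{j+1}$ are more than $2\varepsilon$ apart, and these hairs are disjoint too. Finally, $a_msf_n^{-1}$ maps all $j+1$ hairs into $\Omega$. This proves $P(j+1)$. ∎

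Let $X_k$ and $M$ be the unions of the continua of the hairs in $\overline{G\mathcal S_k}$ and in $\mathcal V$, respectively. These are compact invariant sets containing $K$. By compactness, $X_k$ decreases to $M$.

Every point of $X_k$ is joined to $K$ by a continuum in $X_k$. Finitely many translates of a $k$-patch cover $K$, and each lies in one component of $X_k$. Hence **$X_k$ has finitely many components, each meeting $K$.**

**Proposition 8.** *The map $\pi$ extends to an equivariant monotone map $\varphi:M\to Y$.*

*Proof.* We first show that meeting hairs $p,p'\in\mathcal V$ satisfy $\pi(p)=\pi(p')$. For $r>0$, the meeting pairs in $\mathcal V^2$ with $\rho(\pi(p),\pi(p'))=r$ form a compact invariant set. If it is nonempty, it contains a minimal set $L$. By Lemma 7, some pair in $L$ has a degenerate first hair. By minimality all pairs in $L$ do. The same holds for the second hair. But meeting degenerate hairs coincide, contradicting $r>0$.

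We may therefore put $\varphi(z)=\pi(x)$ whenever $(x,A)\in\mathcal V$ and $z\in A$. This map is equivariant and extends $\pi$. Its graph is compact, so it is continuous.

Each point of $\varphi^{-1}(y)$ is joined within that fibre to $\pi^{-1}(y)$. Let $x,x'\in\pi^{-1}(y)$. Lemma 5(a), applied to a $k$-patch, gives meeting hairs in $G\mathcal S_k$ with roots within $1/k$ of $x$ and $x'$. Passing to a limit gives meeting hairs in $\mathcal V$ rooted at $x$ and $x'$. Their union lies in $\varphi^{-1}(y)$. So this fibre is connected. ∎

### 4.4. Completion of the proof

Proposition 8 is part 1 of Theorem A.

The fibres of $\varphi$ are disjoint subcontinua of $X$, so only countably many are nondegenerate. The unique invariant measure on $Y$ is nonatomic, so it has only one lift to $K$. This gives part 2.

Preimages of continua under $\varphi$ are continua. So $Y$ contains no uncountable disjoint family of nondegenerate continua. If $Y$ is totally disconnected, it is a Cantor set. Otherwise, transitivity of $H$ shows that all components are nondegenerate, so there are countably many. By Baire's theorem and transitivity they are open, hence finite in number. Each is a nondegenerate homogeneous Suslinian continuum, and every such continuum is a circle [DNTTT]. This proves part 3. ∎

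If $Y$ is a circle, parametrizing it by its invariant measure makes $G$ act by rotations and reflections.

**Lemma 9.** *Suppose $X$ is locally connected, $Y$ is a circle, and $\pi$ extends to an equivariant monotone map $\psi:X\to Y$. Then $K$ is conjugate over $Y$ to the circle split over a countable invariant set.*

*Proof.* All but countably many fibres of $\psi$ are single points. These points form an invariant, hence dense, subset of $K$.

Fix $y\in Y$. We claim that $z$ converges to a single point $y^-\in X$ as $\psi(z)$ tends to $y$ strictly from the left. Otherwise take two cluster points, and disjoint connected neighbourhoods of them whose images lie in a short arc about $y$. Both images contain an interval $(y-\eta,y)$. That interval contains a value with a one-point fibre, so the neighbourhoods meet, a contradiction.

Define $y^+$ likewise. By density, $\pi^{-1}(y)=\{y^-,y^+\}$. Split the circle over the countable invariant set $\{y:y^-\ne y^+\}$. The natural map from the split circle to $K$ is an equivariant bijection. It is continuous by the definition of $y^\pm$, so it is a conjugacy. ∎

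*Proof of Corollary C.* Here $K=M=X$, so $\pi$ is monotone and $Y$ is a single circle. If $X$ is locally connected, Lemma 9 shows that the connected fibres of $\pi$ have at most two points. So $\pi$ is injective. ∎

## 5. Proof of Theorem B(1)

In Sections 5 and 6, $X$ is HLC. We use the following classical fact [N, Theorem 10.4].

**(W)** No nondegenerate subcontinuum $A$ of $X$ is a Hausdorff limit of continua disjoint from $A$.

It has two consequences.

**(W1)** If $F$ is closed and $\varepsilon>0$, then $F$ has a neighbourhood in which every continuum disjoint from $F$ has diameter less than $\varepsilon$. Otherwise a limit of such continua would lie in $F$ and violate (W).

**(W2)** Let $F\subset F'$ be closed sets, where $F'$ has finitely many components, each meeting $F$. Then $F'$ is locally connected. So each component $U$ of $F'\setminus F$ is open in $F'$ and arcwise connected, and $\partial U=\overline U\setminus U$ is a nonempty subset of $F$. These components form a null family. Indeed, a limit of large arcs from distinct components would miss every component and violate (W).

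**Lemma 10 (filling).** *Let $F\subset F'$ be invariant sets as in (W2). Let $\psi$ be a continuous equivariant map from $F$ to a metric space on which $G$ acts isometrically. Let $F^+$ be the union of $F$ and those components $U$ of $F'\setminus F$ for which $\psi$ is constant on $\partial U$.*

*Then $F^+$ is closed and invariant, and contains every component with infinitely many translates. The map $\psi$ extends continuously and equivariantly to $F^+$. The extension is monotone if $\psi$ is.*

*Proof.* The complement of $F^+$ in $F'$ is open and invariant. If $U$ has infinitely many translates, they have arbitrarily small diameter. Since $\operatorname{diam}\psi(g\partial U)$ does not depend on $g$, it is zero.

On each added component $U$, let $\psi$ take its value on $\partial U$. This extension is continuous because the components form a null family. It preserves connectedness of fibres because $\overline U$ is connected and meets the corresponding original fibre. ∎

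The next lemma passes from the hairs used in Section 4 to the whole space. Recall that $M$ and $X_k$ depend on the admissible system.

**Lemma 11 (descent).** *Let $\mathfrak F$ be a nonempty collection of closed invariant sets containing $K$. Suppose that for every $F\in\mathfrak F$ and every admissible system, $F\cup X_k\in\mathfrak F$ for some $k$. Then there is $F\in\mathfrak F$ such that every component of $X\setminus F$ with finitely many translates has closure disjoint from $K$.*

*Proof.* Suppose not. For $F\in\mathfrak F$, let $\mathcal P[F]$ consist of the nondegenerate hairs rooted in $K$ that are limits of hairs lying in $X\setminus F$. Shrinking the approximating hairs shows that $\mathcal P[F]$ is a system.

It is admissible. By assumption, some component $U$ of $X\setminus F$ has finitely many translates and $\overline U\cap K\neq\emptyset$. By minimality the sets $g\overline U$ cover $K$. Since the finitely many sets $gU$ are nondegenerate and arcwise connected, there is $t>0$ such that each of their points lies on an arc in $X\setminus F$ of diameter at least $t$. Taking limits gives $R(0,t)=K$.

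Choose $F\in\mathfrak F$ for which $\mathcal P[F]$ has least rank $\beta$. Form $\gamma_k$, $\mathcal S_k$ and $X_k$ from this system, and choose $k$ with $F_1=F\cup X_k\in\mathfrak F$. Then $\mathcal P[F_1]^{\gamma_k}\subset\mathcal P[F]^{\gamma_k}$.

If $\mathcal P[F_1]^{\gamma_k}$ were nonempty, shrinking would give a hair $(x,A)$ in $\mathcal P[F_1]\cap\mathcal S_k$. Then $A\subset X_k\subset F_1$, while $A$ is a limit of continua disjoint from $F_1$. This violates (W). So $\mathcal P[F_1]$ has rank at most $\gamma_k<\beta$, a contradiction. ∎

*Proof of Theorem B(1).* Let $\mathfrak M$ be the collection of closed invariant sets $F\supset K$ to which $\pi$ extends as an equivariant monotone map. By Proposition 8, it contains the set $M$ of every admissible system.

For $F\in\mathfrak M$, some fibre of the extension is a single point, which lies in $K$. Every nonempty closed invariant subset of $F$ maps onto $Y$, so contains that point. Thus
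$$\text{every nonempty closed invariant subset of }F\in\mathfrak M\text{ contains }K.\tag{3}$$

The collection $\mathfrak M$ is closed under finite unions. Indeed, if $\psi_1,\psi_2$ are extensions to $F_1,F_2$, then $\rho(\psi_1,\psi_2)$ is continuous and invariant on $F_1\cap F_2$ and vanishes on $K$. By (3) it vanishes identically. Each fibre of the combined map is a union of two connected sets that meet in $K$.

Assume that (a) fails.

*Claim. For every admissible system, $X_k\in\mathfrak M$ for some $k$.*

Otherwise, by Lemma 10, each $X_k\setminus M$ has a component $U_k$ with finitely many translates. By (3), the sets $g\partial U_k$ cover $K$. Since $X_k$ decreases to $M$, (W1) and arcwise connectedness give $\max_g\operatorname{diam}(gU_k)\to0$.

Let $G_k$ be the normal subgroup of finite index that preserves every translate of $U_k$. The translates of a $G_k$-minimal subset of $K$ form a finite invariant clopen partition of $K$. Each member lies in some $g\partial U_k$. So $K$ has finite invariant clopen partitions of arbitrarily small mesh. This gives (a), a contradiction, and proves the claim.

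Lemma 11 now applies to $\mathfrak M$. Let $F$ be the set it provides. If a component $U$ of $X\setminus F$ had finitely many translates, then (3), applied to $\bigcup_g g\partial U$, would give $\overline U\cap K\ne\emptyset$. So there is no such component, and Lemma 10 gives $X\in\mathfrak M$.

Hence $Y$ is connected, and so it is a circle by Theorem A. Statement (b) follows from (3) and Lemma 9. The two cases exclude each other, since a split circle is either a circle or contains a nontrivial proximal pair. ∎

## 6. Proof of Theorem B(2)

By part 1, it suffices to obtain a contradiction from the assumption that **every minimal set is an equicontinuous Cantor set**.

**Step 1.** *Every factor map $q$ from a minimal set $K$ onto a finite $G$-set extends continuously and equivariantly to a closed invariant neighbourhood of $K$.*

Let $\mathfrak F$ consist of the closed invariant sets $F\supset K$ to which $q$ so extends. It contains $K$. Take $F\in\mathfrak F$ and an admissible system. Here $Y=K$, so $q\circ\varphi$ extends $q$ to $M$. The subset of $F\cap M$ where the two extensions differ is closed, invariant and disjoint from $K$. By (3) it is empty.

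The combined map has finite range, so it extends continuously to a neighbourhood of $F\cup M$. That neighbourhood contains $X_k$ for large $k$. The extension is equivariant on $X_k$, because it is constant on components of $X_k$ and each of these meets $K$. So $F\cup X_k\in\mathfrak F$.

Take $F$ from Lemma 11 and apply Lemma 10 with $F'=X$. The components omitted from $F^+$ have diameters bounded below, so there are finitely many. They are permuted by $G$, so their closures miss $K$. Thus $F^+$ is a neighbourhood of $K$.

**Step 2.** *A decomposition of $X$.*

Fix a minimal set $K$. An equicontinuous Cantor system has a sequence of finite factors separating points. Let $F_1,F_2,\dots$ be the corresponding neighbourhoods from Step 1. For $x\in K$, let $V_n(x)$ be the component of $\operatorname{int}(F_1\cap\dots\cap F_n)$ containing $x$. For each $n$ these are finitely many open sets, permuted transitively by $G$. Put
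$$V_n=\bigcup_{x\in K}V_n(x),\qquad A_x=\bigcap_n\overline{V_n(x)}.$$

The $A_x$ are continua with $gA_x=A_{gx}$. They are pairwise disjoint, because the extended finite factors are constant on each of them and separate the points of $K$. Since $X$ is Suslinian, $A_{x_0}=\{x_0\}$ for some $x_0$. Given $n$, there is thus $m\ge n$ with $\overline{V_m(x_0)}\subset V_n(x_0)$. By transitivity,
$$\overline{V_m(x)}\subset V_n(x)\qquad\text{for all }x\in K.\tag{4}$$

Hence the sets $V_n(x)$ form a neighbourhood basis of $A_x$. Moreover
$$\widehat K:=\bigcap_nV_n=\bigcup_{x\in K}A_x$$
is closed and invariant. For the second equality, note that if $z\in V_n(x_n)$ for all $n$, then $z\in A_x$ for any cluster point $x$ of $(x_n)$.

A point lies in $\widehat K$ exactly when its orbit closure contains $K$. In one direction, the orbit of a point of $\widehat K$ meets every $V_n(x_0)$. In the other, each $V_n$ is an invariant open neighbourhood of $K$.

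It follows that the sets $\widehat K$ cover $X$. They are pairwise disjoint, since $K$ is the only minimal set in $\widehat K$. So the continua $A_x$, with $x$ ranging over all minimal sets, partition $X$.

**Step 3.** *The quotient is equicontinuous.*

Take $n,m$ as in (4). Suppose $A_{x'}$ meets $V_m(x)$, where $x'$ lies in a minimal set $K'$. Then the closed invariant set $\overline{V_m}\subset V_n$ contains $K'$. So the open invariant set $V_n$ contains $\widehat{K'}$, and connectedness gives $A_{x'}\subset V_n(x)$. Thus the decomposition is upper semicontinuous.

Let $\theta:X\to X^*$ be the quotient map. The space $X^*$ is a metric continuum with an induced action. It is HLC, because each of its subcontinua is the image of a subcontinuum of $X$. Its orbit closures are the Cantor sets $\theta(K)$.

For $x\in K$, the set $\theta(V_n(x))$ is a neighbourhood of $\theta(x)$. By Dini's theorem,
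$$\sup_{g\in G}\operatorname{diam}g\theta(V_n(x))=\max_{x'\in K}\operatorname{diam}\theta(V_n(x'))\longrightarrow0.$$
So the action on $X^*$ is equicontinuous.

**Step 4.** *The contradiction.*

The closure $\Gamma$ of the image of $G$ in $\operatorname{Homeo}(X^*)$ is a compact group, and all its orbits are Cantor sets. So $X^*\to X^*/\Gamma$ is an open map with totally disconnected fibres onto a nondegenerate locally connected continuum. Under such a map between compact metric spaces, every arc in the range is the homeomorphic image of an arc in the domain [Wh, Ch. X, §2]. Hence some arc $I\subset X^*$ meets each $\Gamma$-orbit at most once.

HLC continua are rational [Wh, Ch. V, §3]. So some countable set $D\subset X^*$ meets every arc, and
$$\Gamma=\bigcup_{z\in D}\{h\in\Gamma:h^{-1}z\in I\}.$$
Each set on the right is empty or a coset of the stabilizer of $z$. By Baire's theorem some stabilizer is open. The corresponding orbit is finite, a contradiction. ∎

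## 7. Sharpness

**The Suslinian hypothesis is needed.** Every Cantor minimal system is a minimal set of the induced action on its cone. So Theorems A and D fail on the Cantor fan.

**Theorem B fails for Suslinian continua.** Let $f$ be a circle homeomorphism with irrational rotation number and lift $\tilde f$. Let $r:\mathbb R\to(0,1)$ be an increasing homeomorphism, and put $\sigma(t)=r(t)e^{2\pi it}$. Then $X=\{0\}\cup\sigma(\mathbb R)\cup S^1$ is a Suslinian continuum. Extend $f$ to $X$ by fixing $0$ and sending $\sigma(t)$ to $\sigma(\tilde f(t))$.

For a Denjoy map $f$, this homeomorphism has both a fixed point and a non-equicontinuous minimal set. Wedging $n$ copies at $0$ and also permuting them cyclically shows that every finite number of circles occurs in Theorem A(3).

**Nontrivial fibres also occur over Cantor sets.** Let $T$ be the rooted binary tree together with its ends, which is a dendrite. Let $f$ be the odometer on $T$, and fix an end $e$. Define a continuous $u:T\setminus\{e\}\to[0,1]$ as follows. On each branch leaving the ray to $e$ at an even level, $u$ rises from $0$ to $1$ along the first edge and equals $1$ beyond it. Elsewhere $u=0$.

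Let $X\subset T\times[0,1]^{\mathbb Z}$ be the closure of the points $(z,(u(f^nz))_{n\in\mathbb Z})$ with $z$ outside the orbit of $e$. The product of $f$ and the shift acts on $X$ and has a fixed point. The projection $X\to T$ has an arc as fibre over each point of the orbit of $e$, and all other fibres are single points.

So $X$ is a continuum. A nondegenerate subcontinuum either lies in one of these countably many arcs or contains the lift of a subinterval of an edge. Hence $X$ is Suslinian. Each ray lifts to a convergent ray, and interior points of edges lift to cut points. Hence $X$ is uniquely arcwise connected.

The closure of the one-point fibres over the ends is a minimal set with two points over $e$. These two points are proximal, so this minimal set is not equicontinuous.

Shi and Ye [SY] ask which results on dendrites extend to uniquely arcwise connected continua. This example shows that their equicontinuity theorem does not extend even to the Suslinian ones. On those continua, Theorem A takes its place.
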